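\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\gb{{\mathbf g}}
\def\hb{{\mathbf h}}
\def\tb{{\mathbf t}}
\def\vb{{\mathbf v}}
\def\wb{{\mathbf w}}
\def\xb{{\mathbf x}}
\def\yb{{\mathbf y}}
\def\zb{{\mathbf z}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\Cc{{\mathcal C}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Enriched order polytopes and convex height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Tsuchiya attached to a finite poset $P$ its enriched order polytope $\Oc^{(e)}_P$.
Using Gr\"obner bases, they proved that the Ehrhart polynomial of $\Oc^{(e)}_P$ counts left enriched $P$-partitions and does not change when $P$ is dualized.
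Okada and Tsuchiya later deduced a bijective proof from the facet description of $\Oc^{(e)}_P$.
In this paper, we give a short proof directly from the definitions, which needs neither Gr\"obner bases nor facets.
It rests on the convexity of certain recursively defined height functions.
The same functions show that $\Oc^{(e)}_P$ is reflexive and has a flag regular unimodular triangulation, and that its toric ring is normal, Gorenstein, and Koszul.
\end{abstract}

\maketitle

\section{Introduction}

Let $(P,<_P)$ be a partially ordered set ({\em poset}) on $[n]:=\{1,\dots,n\}$, and identify functions on $P$ with vectors in $\RR^n$.
Stanley's {\em order polytope} $\Oc_P$ (\cite{Stanley}) is the set of order preserving maps $P\to[0,1]$.
An order preserving map $P\to\ZZ_{\ge0}$ is called a {\em $P$-partition}.
Thus, for a positive integer $m$, the lattice points of the dilation $m\Oc_P$ are the $P$-partitions with values at most $m$.

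Petersen \cite{Petersen}, modifying a notion of Stembridge \cite{Stembridge}, considered the following signed analogue.
Suppose that $P$ is {\em naturally labeled}, which means that $i<_Pj$ implies $i<j$.
A {\em left enriched $P$-partition} is a map $f:P\to\ZZ$ such that, whenever $i<_Pj$,
\begin{itemize}
\item[(i)] $|f(i)|\le|f(j)|$;
\item[(ii)] if $|f(i)|=|f(j)|$, then $f(j)\ge0$.
\end{itemize}
The {\em left enriched order polynomial} $\Omega^{(\ell)}_P(m)$ counts those with values in $[-m,m]$.

The corresponding polytope is due to Ohsugi and Tsuchiya \cite{OTorder}.
For any poset $P$ on $[n]$, put
\[
V_P:=\{\vb\in\{-1,0,1\}^n : \text{if } i<_Pj \text{ and } v_i\ne0, \text{ then } v_j=1\}.
\]
In other words, the support of $\vb$ is a filter of $P$, and the entry $-1$ occurs only at minimal elements of this filter.
The {\em enriched order polytope} $\Oc^{(e)}_P$ is the convex hull of $V_P$.
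For $m\ge2$, a lattice point of $m\Oc^{(e)}_P$ need not be a left enriched $P$-partition (Example~\ref{ex}).
The main theorem of \cite{OTorder} says that the two counts agree nevertheless.
We write $L_\Pc(m):=|m\Pc\cap\ZZ^n|$ for the {\em Ehrhart polynomial} of a lattice polytope $\Pc\subset\RR^n$.

\begin{Theorem}[{\cite[Theorem 1.1]{OTorder}}]\label{thm:ehrhart}
Let $P$ be a naturally labeled poset on $[n]$ and $\overline P$ its dual poset.
Then
\[
L_{\Oc^{(e)}_P}(m)=L_{\Oc^{(e)}_{\overline P}}(m)=\Omega^{(\ell)}_P(m).
\]
\end{Theorem}

The proof in \cite{OTorder} constructs a Gr\"obner basis for the toric ideal of the enriched order polytope and compares it with one for the enriched chain polytope $\Cc^{(e)}_P$.
It then applies the equality $L_{\Cc^{(e)}_P}=\Omega^{(\ell)}_P$ from \cite{OTchain}.
The simplest earlier proof that we know is that of Okada and Tsuchiya \cite[Section 2]{OkT}, who found a piecewise linear bijection $\Oc^{(e)}_P\to\Cc^{(e)}_P$, the {\em enriched transfer map}.
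Their argument takes as input the facet descriptions of both polytopes; the one for $\Oc^{(e)}_P$ is \cite[Theorem 6.2]{OTorder} and has a lengthy inductive proof.
Two further inductive lemmas compare the two systems of inequalities, and the bijection of \cite{OTchain} then leads to left enriched $P$-partitions.

In the present paper, we prove Theorem~\ref{thm:ehrhart} without quoting any earlier result.
We assign to each $\xb\in\RR^n$ and $i\in P$ a height $h_i(\xb)$.
The identity
\[
a+|x-a|=\max\{x,\,2a-x\}
\]
shows that $h_i$ is convex, so the bound $h_i\le1$ on $\Oc^{(e)}_P$ has to be checked only on $V_P$.
Conversely, an explicit formula writes each point satisfying these bounds as an average of elements of $V_P$.
What remains is to count signs.
The heights also give the second theorem of \cite{OTorder}, whose terms are explained in Section~\ref{sec:toric}.

\begin{Theorem}[{\cite[Theorem 1.2]{OTorder}}]\label{thm:flag}
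For every poset $P$ on $[n]$, the polytope $\Oc^{(e)}_P$ is reflexive and has a flag regular unimodular triangulation.
Its toric ring over any field is normal, Gorenstein, and Koszul.
\end{Theorem}

Several ingredients come from earlier work.
The map $\xb\mapsto\yb(\xb)$ below is the enriched transfer map of \cite{OkT}, which extends Stanley's transfer map \cite{Stanley}.
The heights occur in \cite[Section 2.3]{OkT} as maximal chain sums, where the two cases of the above identity are used to bound them by the known facet inequalities.
Our averaging formula is a signed version of the usual decomposition of a point of $\Oc_P$ into level sets, and may be viewed as a closed form of the induction in \cite[Theorem 6.2]{OTorder}.
Finally, an explicit unimodular triangulation of $\Oc^{(e)}_P$, analogous to that of \cite[Section 5]{Stanley}, was given in \cite[Section 3]{OkT}.
We therefore claim no novelty for the maps or the simplices.
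Our contribution is the convexity argument, which replaces the facet descriptions, their comparison, and the Gr\"obner basis computations.

In Section~\ref{sec:toric}, we state two general facts on toric rings, which are needed only for the last sentence of Theorem~\ref{thm:flag}.
In Section~\ref{sec:height}, we describe $\Oc^{(e)}_P$ by heights (Proposition~\ref{prop:key}).
Theorem~\ref{thm:ehrhart} is deduced in Section~\ref{sec:ehrhart}, and Theorem~\ref{thm:flag} in Section~\ref{sec:tri}.

\section{Lattice polytopes and toric rings}\label{sec:toric}

In this section, we collect the background for Theorem~\ref{thm:flag}.
Let $\Pc\subset\RR^n$ be a lattice polytope of dimension $n$.
It is {\em reflexive} if it is the solution set of finitely many inequalities $\ell(\xb)\le1$, where each $\ell$ is a linear form with integer coefficients.
Equivalently, the origin is its only interior lattice point and its dual is a lattice polytope.

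The {\em domains of linearity} of a convex piecewise linear function on $\Pc$ are the maximal $n$-dimensional convex subsets on which it is affine.
Together with their faces, they form a polyhedral subdivision of $\Pc$, and subdivisions of this form are called {\em regular} (see \cite[Section 1.1]{HPPS}).
A lattice simplex of volume $1/n!$ is {\em unimodular}; its only lattice points are its vertices.
A triangulation is {\em unimodular} if all its maximal simplices are, and {\em flag} if every set of pairwise adjacent vertices spans a face.

For a field $K$, the {\em toric ring} $K[\Pc]$ is the $K$-algebra generated by the Laurent monomials $\tb^\xb s=t_1^{x_1}\cdots t_n^{x_n}s$ with $\xb\in\Pc\cap\ZZ^n$.

\begin{Proposition}[{\cite{BGT}; see also \cite[Section 1.2.3]{HPPS}}]\label{prop:koszul}
If $\Pc$ has a flag regular unimodular triangulation, then $K[\Pc]$ is Koszul.
\end{Proposition}

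The next fact is due to Hochster, Danilov, and Stanley.

\begin{Proposition}[{\cite[Theorems 6.1.4 and 6.3.5]{BH}}]\label{prop:gor}
Let $M$ be the set of lattice points of a pointed rational polyhedral cone of dimension $d$ in $\RR^d$.
Then the semigroup ring $K[M]$ is normal.
It is Gorenstein if the set of lattice points in the interior of the cone equals $\mathbf c+M$ for some $\mathbf c\in M$.
\end{Proposition}

\section{Height functions of enriched order polytopes}\label{sec:height}

In this section, we characterize the points of $m\Oc^{(e)}_P$.
Let $P$ be any poset on $[n]$.
Starting from the minimal elements of $P$, define functions $a_i,y_i,h_i$ of $\xb\in\RR^n$ by
\begin{equation}\label{eq:def}
a_i:=\max\bigl(\{0\}\cup\{h_j:j<_Pi\}\bigr),\qquad
y_i:=x_i-a_i,\qquad
h_i:=a_i+|y_i|.
\end{equation}
We call $h_i(\xb)$ the {\em height} of $\xb$ at $i$, and put $\hb:=(h_1,\dots,h_n)$ and $\yb:=(y_1,\dots,y_n)$.
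All these functions take integer values on $\ZZ^n$, and
\begin{equation}\label{eq:mono}
0\le a_i\le h_i\ \text{ for all } i,\qquad h_i\le a_j\ \text{ for } i<_Pj.
\end{equation}
In particular, $\hb(\xb)$ is order preserving.

\begin{Lemma}\label{lem:convex}
Each $h_i$ is the maximum of finitely many linear forms with integer coefficients.
In particular, it is convex and positively homogeneous.
\end{Lemma}

\begin{proof}
We have $h_i=\max\{x_i,\,2a_i-x_i\}$.
Thus $h_i$ is the maximum of $x_i$, $-x_i$, and the functions $2h_j-x_i$ with $j<_Pi$.
The claim follows by induction along $P$.
\end{proof}

\begin{Proposition}\label{prop:key}
For every positive integer $m$, one has
\[
m\Oc^{(e)}_P=\{\xb\in\RR^n: h_i(\xb)\le m\text{ for all } i\in[n]\}.
\]
Moreover, each lattice point of $m\Oc^{(e)}_P$ is a sum of $m$ elements of $V_P$.
\end{Proposition}

\begin{proof}
For $\vb\in V_P$, we have $h_i(\vb)=|v_i|$ by induction along $P$.
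Indeed, $a_i(\vb)=0$ if $v_j=0$ for all $j<_Pi$, and $a_i(\vb)=1=v_i$ otherwise.
By Lemma~\ref{lem:convex}, it follows that $h_i\le m$ on $m\Oc^{(e)}_P$.

Conversely, fix $\xb$ with all heights at most $m$, and evaluate $a_i,y_i,h_i$ at $\xb$.
For $0<t\le m$, define $\vb(t)\in\{-1,0,1\}^n$ by
\begin{equation}\label{eq:level}
v_i(t):=
\begin{cases}
1 & \text{if } t\le a_i,\\
\sgn(y_i) & \text{if } a_i<t\le h_i,\\
0 & \text{if } h_i<t.
\end{cases}
\end{equation}
If $i<_Pj$ and $v_i(t)\ne0$, then $t\le h_i\le a_j$, and so $v_j(t)=1$.
Hence $\vb(t)\in V_P$.
Since
\[
\int_0^m v_i(t)\,dt=a_i+\sgn(y_i)\,|y_i|=x_i,
\]
the point $\xb/m$ is a convex combination of elements of $V_P$.
If $\xb\in\ZZ^n$, then $\vb(t)$ is constant on each interval $(k-1,k]$ with $k\in[m]$, so that $\xb=\vb(1)+\dots+\vb(m)$.
\end{proof}

\begin{Example}[{cf.~\cite[Example 4.2]{OTorder}}]\label{ex}
For the chain $1<_P2$, we have $h_1=|x_1|$ and $h_2=\max\{x_2,\,2|x_1|-x_2\}$.
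The point $(1,0)$ is not a left enriched $P$-partition.
Its heights are $(1,2)$, so it lies in $2\Oc^{(e)}_P$, and (\ref{eq:level}) gives $(1,0)=(1,1)+(0,-1)$.
\end{Example}

\section{The Ehrhart polynomials of enriched order polytopes}\label{sec:ehrhart}

In this section, we prove Theorem~\ref{thm:ehrhart} by grouping lattice points according to their heights.

\begin{Lemma}\label{lem:fiber}
Let $\gb\in\RR_{\ge0}^n$ be order preserving, and put $b_i:=\max(\{0\}\cup\{g_j:j<_Pi\})$, so that $b_i\le g_i$.
Then $\hb(\xb)=\gb$ if and only if $|x_i-b_i|=g_i-b_i$ for all $i$.
In this case, $a_i(\xb)=b_i$ for all $i$.
\end{Lemma}

\begin{proof}
If $h_j(\xb)=g_j$ for all $j<_Pi$, then $a_i(\xb)=b_i$, and the equation $h_i(\xb)=g_i$ reads $|x_i-b_i|=g_i-b_i$.
Now use induction along $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ehrhart}]
By Proposition~\ref{prop:key}, a point $\xb\in\ZZ^n$ lies in $m\Oc^{(e)}_P$ exactly when the $P$-partition $\hb(\xb)$ has values at most $m$.
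Fix a $P$-partition $\gb$ with values at most $m$, and let $k$ be the number of $i$ with $g_i>b_i$.
By Lemma~\ref{lem:fiber}, exactly $2^k$ lattice points satisfy $\hb(\xb)=\gb$.

There are also exactly $2^k$ left enriched $P$-partitions $f$ with $|f|=\gb$.
Indeed, if $g_i>b_i$, then $g_i>0$ and $g_i>g_j$ for all $j<_Pi$, so both signs of $f(i)$ are allowed.
If $g_i=b_i$, then $g_i=0$ or $g_i=g_j$ for some $j<_Pi$, so only $f(i)=g_i$ is allowed.
Summing over $\gb$ gives $L_{\Oc^{(e)}_P}(m)=\Omega^{(\ell)}_P(m)$.

It remains to compare $P$ with $\overline P$.
The map $\xb\mapsto\yb(\xb)$ is a bijection of $\ZZ^n$, because $y_i=x_i-a_i$ and the integer $a_i$ depends only on the $x_j$ with $j<_Pi$.
By (\ref{eq:def}) and induction, $h_i$ is the maximum of $\sum_{j\in C}|y_j|$ over the chains $C$ with greatest element $i$.
Hence Proposition~\ref{prop:key} shows that $\yb$ maps $m\Oc^{(e)}_P\cap\ZZ^n$ bijectively onto
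\begin{equation}\label{eq:chains}
\Bigl\{\zb\in\ZZ^n:\sum_{j\in C}|z_j|\le m\text{ for every chain $C$ of $P$}\Bigr\}.
\end{equation}
This holds for every poset on $[n]$, naturally labeled or not.
Since $P$ and $\overline P$ have the same chains, $L_{\Oc^{(e)}_P}(m)=L_{\Oc^{(e)}_{\overline P}}(m)$.
\end{proof}

The {\em enriched chain polytope} $\Cc^{(e)}_P$ (\cite{OTchain}, and independently \cite{KOS}) is the convex hull of the vectors in $\{-1,0,1\}^n$ whose support is an antichain.
It was not needed above, but its relation to $\Oc^{(e)}_P$ now follows quickly.

\begin{Corollary}[{\cite{OkT}}]
The map $\yb$ is a bijection from $m\Oc^{(e)}_P\cap\ZZ^n$ to $m\Cc^{(e)}_P\cap\ZZ^n$.
\end{Corollary}

\begin{proof}
A chain meets an antichain at most once, so the set (\ref{eq:chains}) contains $m\Cc^{(e)}_P\cap\ZZ^n$.
Conversely, given $\xb\in m\Oc^{(e)}_P\cap\ZZ^n$, define $\wb(t)$ as in (\ref{eq:level}), but with the value $0$ in the first case.
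By (\ref{eq:mono}), the support of $\wb(t)$ is an antichain.
Hence $\yb(\xb)=\wb(1)+\dots+\wb(m)$ lies in $m\Cc^{(e)}_P$.
\end{proof}

\section{Triangulations and toric rings of enriched order polytopes}\label{sec:tri}

In this section, we prove Theorem~\ref{thm:flag}.
A {\em linear extension} of $P$ is a listing $\pi=(\pi_1,\dots,\pi_n)$ of $[n]$ in which $i$ precedes $j$ whenever $i<_Pj$.
For such $\pi$ and for $\varepsilon\in\{-1,1\}^n$, put
\[
\Delta_{\pi,\varepsilon}:=\{\xb\in\RR^n: h_{\pi_1}(\xb)\le\dots\le h_{\pi_n}(\xb)\le1,\ \ \varepsilon_iy_i(\xb)\ge0\text{ for all } i\}.
\]
This is a subset of $\Oc^{(e)}_P$ by Proposition~\ref{prop:key}.

\begin{Lemma}\label{lem:simplex}
Each $\Delta_{\pi,\varepsilon}$ is a unimodular simplex on which $\hb$ is linear.
\end{Lemma}

\begin{proof}
Let $S$ be the unimodular simplex $\{\gb\in\RR^n:0\le g_{\pi_1}\le\dots\le g_{\pi_n}\le1\}$.
Let $p(i)$ be the element of $\{j:j<_Pi\}$ that comes last in $\pi$; if $i$ is minimal, put $p(i):=0$, with the convention $g_0:=0$.
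For $\gb\in S$, the number $b_i$ of Lemma~\ref{lem:fiber} is $g_{p(i)}$.
By that lemma, the unique $\xb$ with $\hb(\xb)=\gb$ and $\varepsilon_iy_i(\xb)\ge0$ for all $i$ is $T(\gb)$, where $T$ is the linear map given by
\[
T(\gb)_i:=g_{p(i)}+\varepsilon_i\,(g_i-g_{p(i)}).
\]
In the order $\pi$, the matrix of $T$ is an integer triangular matrix with diagonal entries $\pm1$.
Hence $\Delta_{\pi,\varepsilon}=T(S)$ is a unimodular simplex, and $\hb=T^{-1}$ on it.
\end{proof}

We call a set $X\subset\Oc^{(e)}_P$ {\em consistent} if none of the functions $y_i$ and $h_i-h_j$ takes both a positive and a negative value on $X$.

\begin{Lemma}\label{lem:consistent}
A set $X\subset\Oc^{(e)}_P$ is contained in some $\Delta_{\pi,\varepsilon}$ if and only if it is consistent.
In particular, the simplices $\Delta_{\pi,\varepsilon}$ cover $\Oc^{(e)}_P$.
\end{Lemma}

\begin{proof}
Subsets of $\Delta_{\pi,\varepsilon}$ are consistent by definition.
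Conversely, let $X$ be consistent, and choose $\varepsilon_i$ with $\varepsilon_iy_i\ge0$ on $X$.
Any two of the restrictions $h_i|_X$ are pointwise comparable.
List $[n]$ in increasing order of $h_i|_X$, breaking ties by a fixed linear extension.
By (\ref{eq:mono}), this list is a linear extension $\pi$, and $X\subset\Delta_{\pi,\varepsilon}$ by Proposition~\ref{prop:key}.
The last claim holds because single points are consistent.
\end{proof}

\begin{Proposition}\label{prop:tri}
The $\Delta_{\pi,\varepsilon}$ are the maximal simplices of a flag regular unimodular triangulation of $\Oc^{(e)}_P$.
\end{Proposition}

\begin{proof}
Consider the function
\[
G:=\sum_{1\le i\le j\le n}\max\{h_i,h_j\}
\]
on $\Oc^{(e)}_P$.
Its summands are convex by Lemma~\ref{lem:convex}, and it is linear on each $\Delta_{\pi,\varepsilon}$ by Lemma~\ref{lem:simplex}.

Let $D$ be a domain of linearity of $G$.
We claim that $D$ is consistent.
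Note that, if $\ell$ and $|\ell|$ are both affine on $D$, then $\ell$ does not change sign on $D$; otherwise $|\ell|$ would vanish between two points where it is positive.
A sum of convex functions is affine only if every summand is.
Hence all $\max\{h_i,h_j\}$, including the $h_i$ themselves, are affine on $D$.
So are $h_i-h_j$ and $|h_i-h_j|=2\max\{h_i,h_j\}-h_i-h_j$, and therefore $h_i-h_j$ does not change sign on $D$.
It follows that $a_i$ agrees on $D$ with $0$ or with a single $h_j$.
Then $y_i=x_i-a_i$ and $|y_i|=h_i-a_i$ are affine on $D$, so $y_i$ does not change sign either.
This proves the claim.

By Lemma~\ref{lem:consistent}, $D$ lies in one of our simplices, and by maximality it equals that simplex.
Conversely, each $\Delta_{\pi,\varepsilon}$ lies in a domain of linearity, and equals it because both are simplices of volume $1/n!$.
Thus the $\Delta_{\pi,\varepsilon}$ define a regular unimodular triangulation.

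Finally, let $W$ be a set of pairwise adjacent vertices.
Every pair in $W$ is consistent, and hence so is $W$.
By Lemma~\ref{lem:consistent}, $W$ consists of lattice points of a single $\Delta_{\pi,\varepsilon}$, that is, of vertices of this simplex.
Therefore the triangulation is flag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
By Lemma~\ref{lem:convex} and Proposition~\ref{prop:key}, $\Oc^{(e)}_P$ is cut out by finitely many inequalities $\ell(\xb)\le1$ with $\ell$ integral, so it is reflexive.
Proposition~\ref{prop:tri} gives the triangulation, and $K[\Oc^{(e)}_P]$ is then Koszul by Proposition~\ref{prop:koszul}.

By Proposition~\ref{prop:key}, the cone over $\Oc^{(e)}_P\times\{1\}$ is
\[
\{(\xb,m)\in\RR^{n+1}:h_i(\xb)\le m\text{ for all } i\},
\]
and its semigroup $M$ of lattice points is generated by $V_P\times\{1\}$.
Hence $K[\Oc^{(e)}_P]=K[M]$.
A lattice point $(\xb,m)$ is interior to this cone if and only if $h_i(\xb)<m$, that is, $h_i(\xb)\le m-1$, for all $i$.
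Thus the interior lattice points form the set $(\mathbf 0,1)+M$.
By Proposition~\ref{prop:gor}, $K[\Oc^{(e)}_P]$ is normal and Gorenstein.
\end{proof}

\end{document}
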